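\documentclass[a4paper,reqno,oneside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}

\title{On the number of rounds guaranteeing a broadcast\\ in a dynamic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schwarz, Zeiner and Schmid showed that if a network on $n$ vertices is an arbitrary path in every round, then some vertex reaches all others within $\lceil (n-1)/2\rceil$ rounds. They asked whether this remains true for trees. We answer their question in the negative, and we prove that for trees of maximum degree at most three the correct number of rounds is $7n/12+O(1)$. For arbitrary connected graphs we lower the known upper bound from $n-1$ to $\lceil 8n/9\rceil$.
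\end{abstract}

\section{Introduction}
How long can it take until some vertex has reached all other vertices in a graph that is always connected, but whose edges change from round to round? For a graph that never changes the answer is its radius, which is at most $\lceil (n-1)/2\rceil$ if there are $n$ vertices. This paper is about the additional delay that changing edges can cause.

The problem comes from distributed computing. Let $G_1,G_2,\ldots$ be graphs on a common set $V$ of $n$ vertices. A vertex $x$ \emph{reaches} a vertex $y$ within $T$ rounds if there are vertices $x=v_0,v_1,\ldots,v_T=y$ such that, for every $t\in[T]$, either $v_{t-1}=v_t$ or $v_{t-1}v_t$ is an edge of $G_t$. The \emph{dynamic radius} of the sequence, also known as its dissemination time or broadcast time, is the least $T$ for which some vertex reaches every vertex within $T$ rounds. As shown by F\"ugger, Nowak and Winkler~\cite{FNW}, it bounds the running time of deterministic consensus algorithms from below.

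Most work on this parameter deals with sequences of directed rooted trees. For these, Charron-Bost, F\"ugger and Nowak~\cite{CFN} obtained the upper bound $O(n\log n)$. It was improved to $O(n\log\log n)$ in~\cite{FNW}, and to about $(1+\sqrt2)n$ by El-Hayek, Henzinger and Schmid~\cite{EHS}. A lower bound of $3n/2-O(1)$ is due to Schwarz, Zeiner and Schmid~\cite{SZS}.

We consider undirected graphs. Let $\rho(n)$ be the largest dynamic radius of a sequence of connected graphs on $n$ vertices, and let $\rho_\Delta(n)$ be defined in the same way for connected graphs of maximum degree at most $\Delta$. Deleting edges never decreases the dynamic radius, so both maxima are attained by sequences of trees. Kuhn, Lynch and Oshman~\cite{KLO} observed that the set reached by a vertex grows in every round until it equals $V$. Together with the example of a fixed path this gives
$$\left\lceil \frac{n-1}{2}\right\rceil\leq \rho(n)\leq n-1,$$
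and we are not aware of an earlier improvement of either leading constant. Schwarz, Zeiner and Schmid~\cite[Theorem~5.1]{SZS} proved that a changing path is never worse than a fixed one, that is, $\rho_2(n)=\lceil (n-1)/2\rceil$. They left the corresponding statement for trees open~\cite[Section~7]{SZS}.

\begin{question}\label{q}
Does every sequence of trees on $n$ vertices have dynamic radius at most $\lceil (n-1)/2\rceil$?
\end{question}

We show that the answer is negative, already for $n=13$ and for trees with at most three leaves. Moreover, we determine $\rho_3(n)$ up to an additive constant.

\begin{theorem}\label{thm:main}
For every $n\geq 1$ we have
$$7\left\lfloor\frac{n-1}{12}\right\rfloor\leq \rho_3(n)<\frac{7n}{12}+4.$$
\end{theorem}

Without a restriction on the degrees we do not determine the leading constant, but we can separate it from $1$ as well.

\begin{theorem}\label{thm:general}
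For every $n\geq 1$ we have $\rho(n)\leq \lceil 8n/9\rceil$.
\end{theorem}

Our notation is as follows. For integers $a\le b$ we write $[a,b]=\{a,\ldots,b\}$ and $[b]=[1,b]$. Given a graph and a set $X$ of its vertices, $\partial X$ is the set of vertices outside $X$ that have a neighbour in $X$. A family of sets is an \emph{antichain} if none of its members is contained in another one. We repeatedly use the standard fact that time can be reversed: $x$ reaches $y$ in the sequence $G_1,\ldots,G_T$ if and only if $y$ reaches $x$ in the sequence $G_T,\ldots,G_1$.

\section{Proof of Theorem~\ref{thm:main}}

Let us first outline the argument. After reversing time, a broadcast is missing exactly if the sets reached from some $c$ vertices have no common element. For the lower bound we keep three such sets from having a common element, using three different trees. For the upper bound we take a minimal collection of such sets and estimate how fast the sum of their sizes grows. As in the proof for paths in~\cite{SZS}, the difficulty lies in the sets that gain only one vertex in a round. We show that, apart from two of them, these sets are paid for by other sets that gain more than two vertices, by vertices that are reached for the first time, or by pairs of sets that meet for the first time (see Claims~\ref{claim:types} and~\ref{claim:tree}). Minimal coverings, which we need in Claim~\ref{claim:tree}, were also used in~\cite{SZS}.

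\begin{proof}[Proof of the lower bound]
The bound is trivial for $n\leq 12$. Suppose first that $n=12q+1$ with $q\geq 1$, and let $V=[n]$. We describe $7q-1$ rounds and keep track of the sets $A_1,A_2,A_3$ reached from three vertices $y_1,y_2,y_3$.

In the first $4q-1$ rounds we use a subdivided star with centre $n$ whose three legs have the vertex sets $[1,4q]$, $[4q+1,8q]$ and $[8q+1,12q]$. Let $y_1,y_2,y_3$ be its leaves, in this order. After these rounds, $A_1,A_2,A_3$ are exactly the three legs.

In the next $2q$ rounds we use the path $1,2,\ldots,n$. This results in
$$A_1=[1,6q],\qquad A_2=[2q+1,10q],\qquad A_3=[6q+1,n].$$

In the last $q$ rounds we use the path $6q+1,6q+2,\ldots,n,1,2,\ldots,6q$. This results in
$$A_1=[1,6q]\cup[11q+2,n],\qquad A_2=[q+1,11q],\qquad A_3=[1,q]\cup[6q+1,n].$$
The set $A_1\cap A_3=[1,q]\cup[11q+2,n]$ is disjoint from $A_2$. Hence, when the $7q-1$ trees are used in the reverse order, no vertex reaches all of $y_1,y_2,y_3$. Thus $\rho_3(12q+1)\geq 7q$.

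To pass from $n$ to $n+1$ vertices, fix a vertex $v$, and in each tree subdivide one edge at $v$ by the new vertex. This changes neither the maximum degree nor the number of leaves. Identifying the new vertex with $v$ preserves reachability, so the new sequence has no broadcast within $7q-1$ rounds either. The bound follows for all $n$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $G_1,\ldots,G_T$ be trees on $V$ of maximum degree at most three such that no vertex reaches every vertex within $T$ rounds. It suffices to show that $T<7n/12+3$.

For $y\in V$ and $0\le t\leq T$, let $A_y(t)$ be the set of vertices that $y$ reaches within the first $t$ rounds of the reversed sequence $G_T,\ldots,G_1$. By assumption $\bigcap_{y\in V}A_y(T)=\varnothing$. Choose an inclusion-minimal set $Y\subseteq V$ with $\bigcap_{y\in Y}A_y(T)=\varnothing$. We may assume that $Y=[c]$, and clearly $c\geq 2$. For every $t\leq T$ the following holds.
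\begin{enumerate}[label=(P\arabic*)]
\item\label{P:empty} The sets $A_1(t),\ldots,A_c(t)$ are non-empty and have no common element.
\item\label{P:anti} We have $A_i(t)\not\subseteq A_j(t)$ whenever $i\neq j$. In particular, $A_i(t)\neq V$ for every $i\in[c]$.
\end{enumerate}
Indeed, $A_i(t)\subseteq A_j(t)$ would imply $A_i(T)\subseteq A_j(T)$, and then $j$ could be removed from $Y$.

For the moment fix a round $t\in[T]$ of the reversed sequence, and let $H$ be the tree used in it. For $i\in[c]$ put
$$A_i:=A_i(t-1)\qquad\text{and}\qquad W_i:=V\setminus A_i(t),$$
so that $A_i$, $\partial A_i$ and $W_i$ partition $V$ into three non-empty sets. We call $i$ \emph{slow} if $|\partial A_i|=1$. In this case we write $\partial A_i=\{h_i\}$ and note that both $A_i$ and $W_i$ are unions of components of $H-h_i$.

\begin{claim}\label{claim:types}
At least one of the following statements holds.
\begin{enumerate}[label={\rm(S\arabic*)}]
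\item\label{S1} $A_i\subseteq W_j$ for all distinct slow $i,j$.
\item\label{S2} $W_i\subseteq A_j$ for all distinct slow $i,j$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:types}]
Say that a pair $\{i,j\}$ of slow indices has \emph{type 1} if $A_i\subseteq W_j$ and $A_j\subseteq W_i$, and \emph{type 2} if $W_i\subseteq A_j$ and $W_j\subseteq A_i$. We first check that every pair has a type.

Suppose that $h_i=h_j$. If $A_i$ and $A_j$ are disjoint, then the pair has type~1. Otherwise they share a component of $H-h_i$, and by~\ref{P:anti} each of them contains a component that the other one avoids. As $H-h_i$ has at most three components, the pair has type~2.

Suppose next that $h_i\neq h_j$, and let $C$ be the component of $H-h_j$ containing $h_i$. Then $C$ contains every component of $H-h_i$ that avoids $h_j$. Therefore $A_i\subseteq C$ if $h_j\in W_i$, and $W_i\subseteq C$ if $h_j\in A_i$. Furthermore, $C$ lies in whichever of $A_j$ and $W_j$ contains $h_i$. So $h_j\in W_i$ and $h_i\in A_j$ would give $A_i\subseteq A_j$, contrary to~\ref{P:anti}, and the same applies with $i$ and $j$ exchanged. Two cases remain. If $h_j\in W_i$ and $h_i\in W_j$, then the pair has type~1. If $h_j\in A_i$ and $h_i\in A_j$, then it has type~2.

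Now fix one type for every pair. If $i,j,k$ are distinct, $\{i,j\}$ has type~1 and $\{j,k\}$ has type~2, then $A_i\subseteq W_j\subseteq A_k$, contrary to~\ref{P:anti}. Thus any two pairs with a common index have the same type, and hence all pairs do.
\end{proof}

We will apply the next claim either to the sets $A_i$ or to the sets $W_i$, so we state it for a general antichain.

\begin{claim}\label{claim:tree}
Let $\cA$ be an antichain of non-empty vertex sets of $H$, with union $U$. Let $\cP\subseteq\cA$ be a non-empty family of pairwise disjoint sets such that, for every $P\in\cP$, the set $\partial P$ consists of a single vertex $h(P)$, which lies in no member of $\cP$. Put
$$x:=\sum_{A\in\cA\setminus\cP}\max\{|\partial A|-2,\,0\}.$$
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{covered} If $U=V$, then $x\geq|\cP|-2$.
\item\label{uncovered} If $U\cup\partial U\neq V$, then $x\geq |\cP|-z-\min\{z,e\}$, where $z=|\partial U|$ and $e$ is the number of unordered pairs of disjoint sets $A,A'\in\cA$ with $\partial A\cap\partial A'\neq\varnothing$.
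\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:tree}]
Let $K$ be the set of vertices of $U$ that lie in no member of $\cP$, and let $\cC\subseteq\cA\setminus\cP$ be an inclusion-minimal family covering $K$. We root $H$ at a vertex $r$, chosen as follows. In case~\ref{covered} the set $K$ contains the vertices $h(P)$ and is thus non-empty. By the minimality of $\cC$ we can then choose $r\in K$ lying in exactly one member of $\cC$. In case~\ref{uncovered} we choose $r\notin U\cup\partial U$. A \emph{branch} at a vertex $p$ consists of a child of $p$ and all descendants of this child. Since $r$ lies in no member of $\cP$, every $P\in\cP$ is a union of branches at $h(P)$.

We label each vertex of $K$ by a member of $\cC$ that contains it. We do so in the order of increasing distance from $r$, and a vertex receives the label of its parent whenever this is possible. A \emph{piece} is either a maximal connected set of vertices of $K$ with the same label, or a member of $\cP$, which we regard as labelled by itself. The pieces partition $U$. Every piece not containing $r$ has an \emph{anchor}: the anchor of $P\in\cP$ is $h(P)$, and the anchor of any other such piece is the parent of its vertex closest to $r$.

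Call a piece $Q'$ a \emph{child} of a piece $Q$ if the anchor of $Q'$ lies in $Q$. This makes the pieces into a rooted forest in which the members of $\cP$ have no children. We discard all pieces that are neither members of $\cP$ nor ancestors of such members. The childless pieces of the remaining forest are exactly the members of $\cP$. We refer to the roots of this forest as \emph{top pieces}, and denote their number by $\tau$. For $A\in\cC$, let $m(A)$ be the number of remaining pieces with label $A$, and let $d(A)$ be the total number of their remaining children. Counting the edges of the forest gives
\begin{equation}\label{forest}
\sum_{A\in\cC}\big(d(A)-m(A)\big)=|\cP|-\tau.
\end{equation}
Sets with $m(A)=0$ contribute nothing to this sum, so from now on we consider only sets $A\in\cC$ with $m(A)\geq1$.

Let $Q'$ be a child of a piece with label $A$. Then $Q'$ contains a vertex outside $A$ whose parent lies in $A$. Indeed, if $Q'\notin\cP$, then its vertex closest to $r$ has this property by the labelling rule. If $Q'\in\cP$, then $Q'\not\subseteq A$ because $\cA$ is an antichain, and we take a vertex of $Q'\setminus A$ closest to $r$. In this way we find $d(A)$ distinct vertices of $U\cap\partial A$, which we call the \emph{exits} of $A$. If $r\notin A$, then the parent of a vertex of $A$ closest to $r$ also belongs to $\partial A$, and it is not an exit. Consequently,
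\begin{equation}\label{basic}
|\partial A|-2\ \geq\ d(A)-1\ \geq\ d(A)-m(A)\qquad\text{if }r\notin A,
\end{equation}
while $|\partial A|-2\geq d(A)-m(A)-1$ if $r\in A$.

In case~\ref{covered} we have $\tau=1$, and exactly one member of $\cC$ contains $r$. Hence~\eqref{forest} yields $x\geq|\cP|-2$.

We turn to case~\ref{uncovered}. Here the anchor of every top piece lies in $\partial U$. It is different from $r$ and so has at most two children in $H$. Thus it is the anchor of at most two top pieces. Call it \emph{double} if it is the anchor of exactly two, and let $D$ be the number of double anchors. Then
\begin{equation}\label{tau}
\tau\leq z+D.
\end{equation}
At a double anchor $p$ there are exactly two branches. Each of them contains one of the two top pieces together with all its descendants, and hence contains a member of $\cP$. We call $p$ \emph{separating} if, for each of these two top pieces, the label of the piece is a subset of the branch containing the piece. In this case the two labels $A,A'$ are disjoint and $p\in\partial A\cap\partial A'$. The pair $\{A,A'\}$ determines $p$, which is the lowest common ancestor of any vertex of $A$ and any vertex of $A'$. Therefore the number $D_0$ of separating anchors satisfies $D_0\leq\min\{z,e\}$.

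If a double anchor is not separating, then one of its two top pieces has a label that is not a subset of the branch containing that piece. We \emph{charge} the anchor to one such label. This label belongs to $\cC$, since a member of $\cP$ is its own label. Let $a(A)$ be the number of anchors charged to $A$, so that $a(A)\leq m(A)$. We show that
\begin{equation}\label{refined}
|\partial A|-2\geq d(A)-m(A)+a(A).
\end{equation}
If $a(A)=0$, this is~\eqref{basic}. The anchors charged to $A$ lie in $\partial A\setminus U$, so they are not exits, and $|\partial A|\geq d(A)+a(A)$. This proves~\eqref{refined} if $m(A)\geq2$. Finally, let $m(A)=a(A)=1$, and let $p$ be the anchor charged to $A$. All exits of $A$ lie in the branch at $p$ that contains the only remaining piece labelled $A$. By the charging rule, $A$ meets another component $C$ of $H-p$. This component contains $r$ or a member of $\cP$, so $C\not\subseteq A$. Hence $C$ contains a vertex of $\partial A$. Together with $p$ and the exits we obtain $|\partial A|\geq d(A)+2$, which is~\eqref{refined}.

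Summing~\eqref{refined} and using~\eqref{forest} and~\eqref{tau}, we conclude that
$$x\geq|\cP|-\tau+D-D_0\geq|\cP|-z-\min\{z,e\}.\qedhere$$
\end{proof}

We return to the sets $A_1,\ldots,A_c$ of round $t$. Let $U_t$ be their union, let $z_t:=|\partial U_t|$, and let $e_t$ be the number of pairs $\{i,j\}$ with $A_i\cap A_j=\varnothing$ and $\partial A_i\cap\partial A_j\neq\varnothing$. The total growth in this round is
$$g_t:=\sum_{i=1}^c|\partial A_i|.$$
Call the round \emph{exceptional} if $U_t\neq V$ and $U_t\cup\partial U_t=V$.

\begin{corollary}\label{cor:round}
We have $g_t\geq c$. If round $t$ is not exceptional, then
$$g_t\geq 2c-2-\min\left\{2z_t,\ \Big(1-\frac2c\Big)z_t+e_t\right\}.$$
\end{corollary}

\begin{proof}
The first inequality holds because every $\partial A_i$ is non-empty. If $s$ indices are slow, then
$$g_t=2c-s+\sum_{i\text{ not slow}}\big(|\partial A_i|-2\big).$$
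The minimum in the statement is non-negative, so we are done whenever $g_t\geq 2c-2$. In particular, we may assume that $s\geq3$.

Suppose that~\ref{S2} holds. By~\ref{P:empty} and~\ref{P:anti}, the sets $W_1,\ldots,W_c$ form an antichain that covers $V$. Moreover, $\partial W_i\subseteq\partial A_i$ for every $i$. For distinct slow $i,j$ we have $\partial W_j=\{h_j\}$, and $W_i\subseteq A_j$ is disjoint from $W_j\cup\{h_j\}$. So Claim~\ref{claim:tree}\ref{covered} applies with $\cP=\{W_i:i\text{ slow}\}$, and it gives $g_t\geq2c-2$.

Otherwise~\ref{S1} holds by Claim~\ref{claim:types}. Then Claim~\ref{claim:tree} applies to the antichain $\{A_1,\ldots,A_c\}$ with $\cP=\{A_i:i\text{ slow}\}$. If $U_t=V$, we again obtain $g_t\geq 2c-2$. If $U_t\neq V$, then $U_t\cup\partial U_t\neq V$ as the round is not exceptional, and we obtain
$$g_t\geq2c-z_t-\min\{z_t,e_t\}.$$
On the one hand, this gives $g_t\geq2c-2z_t$. On the other hand, together with $g_t\geq c$ it gives $g_t\geq2c-\min\{z_t,c\}-e_t$. The corollary now follows from
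$$\min\{z_t,c\}-2\leq\Big(1-\frac2c\Big)\min\{z_t,c\}\leq\Big(1-\frac2c\Big)z_t.\qedhere$$
\end{proof}

It remains to sum over all rounds. By~\ref{P:empty}, every vertex lies in at most $c-1$ of the sets $A_i(T)$, and so
$$\sum_{t=1}^Tg_t=\sum_{i=1}^c|A_i(T)|-c\leq(c-1)n-c.$$
A vertex joins the union of the $c$ sets at most once, and two of the sets meet for the first time at most once. Hence $\sum_t z_t\leq n$ and $\sum_t e_t\leq\binom c2$. Furthermore, at most one round is exceptional, and in that round $g_t\geq(2c-2)-(c-2)$. Corollary~\ref{cor:round} therefore yields
$$(2c-2)T\leq(c-1)n-c+(c-2)+\min\left\{2n,\ \Big(1-\frac2c\Big)n+\binom c2\right\},$$
and thus
$$T<\frac n2+\min\left\{\frac{n}{c-1},\ \frac{(c-2)n}{2c(c-1)}+\frac c4\right\}.$$
If $c\geq13$, the first term of the minimum is at most $n/12$. If $c\leq12$, the second term is at most $n/12+3$, because $\frac{c-2}{2c(c-1)}\leq\frac1{12}$ is equivalent to $(c-3)(c-4)\geq0$, which holds for every integer $c$. In both cases $T<7n/12+3$, as required.
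\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

Here we follow the sets reached from all $n$ vertices at once. If the broadcast comes late, then all of these sets must be small during the early rounds. Every vertex lies in many of them, and we show that this forces many of them to gain more than one vertex per round. Counting the pairs in which one vertex has reached the other from both sides is also the basis of the argument for rooted trees in~\cite{EHS}.

\begin{proof}
We begin with the estimate for a single round.

\begin{claim}\label{claim:weights}
Let $H$ be a tree on $n$ vertices and let $s\in[n]$. There are non-negative integer weights $w(v)$, $v\in V(H)$, with sum $\lfloor n/s\rfloor-1$, such that every non-empty set $F$ of fewer than $s$ vertices satisfies
$$|\partial F|\geq1+\sum_{v\in F}w(v).$$
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:weights}]
Root $H$ arbitrarily, and let $r$ be a vertex furthest from the root whose subtree has at least $s$ vertices. Then all components of $H-r$ have fewer than $s$ vertices, except possibly one, which has at most $n-s$. Now root $H$ at $r$ instead. Let $n_v$ be the number of vertices in the subtree of $v$, and put
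$$w_0(v):=\left\lfloor\frac{n_v}s\right\rfloor-\sum_{u\text{ child of }v}\left\lfloor\frac{n_u}s\right\rfloor.$$
These numbers are non-negative integers with sum $\lfloor n/s\rfloor$, and $w_0(r)\geq1$ by the choice of $r$. Let $w$ be obtained from $w_0$ by subtracting $1$ at $r$.

Let $C$ be the vertex set of a component of $H[F]$, and let $u_1,\ldots,u_d$ be the vertices outside $C$ whose parents lie in $C$. They all belong to $\partial F$. Since $|C|<s$, we have
$$\sum_{v\in C}w_0(v)=\left\lfloor\frac{|C|+n_{u_1}+\dots+n_{u_d}}{s}\right\rfloor-\sum_{i=1}^d\left\lfloor\frac{n_{u_i}}s\right\rfloor\leq\frac{|C|}s+d<d+1,$$
so the left-hand side is at most $d$. Summing over the components, we find at least $\sum_{v\in F}w_0(v)$ vertices of $\partial F$ whose parents lie in $F$. This proves the claim if $r\in F$. If $r\notin F$, then the parent of a vertex of $F$ closest to $r$ is one further vertex of $\partial F$.
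\end{proof}

Let $T:=\lceil8n/9\rceil$ and $D:=n-T\leq n/9$. Suppose, for a contradiction, that $G_1,\ldots,G_T$ are trees for which no vertex reaches every vertex within $T$ rounds. Let $F_x(t)$ be the set of vertices that $x$ reaches within $t$ rounds. Each of these sets grows in every round, and $|F_x(T)|\leq n-1$. Hence $D\geq2$ and
$$|F_x(t)|\leq n-1-(T-t)<t+D\qquad\text{for all }x\in V\text{ and }0\leq t\leq T.$$
By reversing the first $t$ rounds we also see that every vertex belongs to $F_x(t)$ for at least $t+1$ vertices $x$.

For $0\leq t<T$ we apply Claim~\ref{claim:weights} to $G_{t+1}$ with $s=t+D$ and sum over the sets $F_x(t)$. This gives
$$\sum_{x\in V}\big(|F_x(t+1)|-|F_x(t)|\big)\geq n+(t+1)\left(\left\lfloor\frac n{t+D}\right\rfloor-1\right).$$
The left-hand sides add up to less than $n^2=nT+nD$. Moreover, $\lfloor n/(t+D)\rfloor-1$ is the number of integers $j\geq2$ with $t\leq n/j-D$. Keeping only $j\in[2,5]$ and using $D\leq n/9$, we arrive at
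$$\frac{n^2}9\geq nD>\sum_{j=2}^5\ \sum_{0\leq t\leq n/j-D}(t+1)\geq\frac{n^2}2\sum_{j=2}^5\left(\frac1j-\frac19\right)^2.$$
The last sum equals $\frac{49}{324}+\frac4{81}+\frac{25}{1296}+\frac{16}{2025}>0.227>\frac29$, a contradiction.
\end{proof}

\section{Open problems and concluding remarks}

Theorem~\ref{thm:main} answers Question~\ref{q} and shows that the worst-case dynamic radius rises from $n/2+O(1)$ to $7n/12+O(1)$ once vertices of degree three are allowed. Its upper bound holds for every sequence of graphs that have spanning trees of maximum degree at most three. The same approach also gives a short proof of the result for paths from~\cite{SZS}. On a path, the set $A_i$ of a slow index is an initial or a final segment, so by~\ref{P:anti} at most two indices are slow. Hence $(2c-2)T\leq(c-1)n-c$, which implies $T<(n-1)/2$.

For arbitrary connected graphs our results leave the range
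$$\frac{7n}{12}-7\leq\rho(n)\leq\left\lceil\frac{8n}9\right\rceil.$$
Is $\rho(n)=7n/12+O(1)$? We do not know this even for $\rho_4(n)$. The bound on the degrees entered our proof in two places: for slow sets with a common boundary vertex in Claim~\ref{claim:types}, and for the anchors in Claim~\ref{claim:tree}\ref{uncovered}. At a vertex $h$ of large degree, many overlapping sets can form an antichain while all of them gain only the vertex $h$, and our count does not control this situation.

Finally, the trees in our construction have at most three leaves, and the number of leaves plays no role in the upper bound of Theorem~\ref{thm:main}. In the directed setting, the construction from~\cite{SZS} uses rooted trees with at most two leaves. It would be interesting to know whether rooted trees with more leaves can increase the dynamic radius by a term linear in $n$.

\end{document}
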